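\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\title[Localized solutions of the Dysthe equation]{Nonexistence of solitary waves and breathers\\ for the two-dimensional Dysthe equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the Dysthe equation for deep water gravity waves in two space dimensions has no solitary waves and no moving breathers in $H^3$, whatever their size, except possibly for one explicit pair of velocity and frequency. We also prove that no nonzero solution can remain bounded in $H^3$ and exponentially localized around any path. The proofs rest on unique continuation from infinity for a nonelliptic third order operator with a time-dependent, algebraically decaying potential.
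\end{abstract}
\maketitle

\section{Introduction}
\label{section:1}
This paper is concerned with spatially localized solutions of the Dysthe equation
\begin{equation}
\p_tu+i\Omega(D)u=\sum_{j=0}^3a_jf_j(u)
\quad\text{in}\quad\R^{1+2}.
\label{eq:dysthe}
\end{equation}
Here $u(t,x)$ is complex-valued, $x=(x_1,x_2)$, $\p=(\p_1,\p_2)$, $D=-i\p$, $a_j\in\C$,
$$
\Omega(\xi)=\frac12\xi_1-\frac18(\xi_1^2-2\xi_2^2)+\frac1{16}(\xi_1^3-6\xi_1\xi_2^2),
$$
$$
f_0(u)=uR_1\p_1|u|^2,\quad f_1(u)=|u|^2\p_1u,\quad f_2(u)=u^2\p_1\bar u,\quad f_3(u)=|u|^2u,
$$
and $R_1=\p_1(-\Delta)^{-1/2}$.

Dysthe \cite{dysthe} obtained \eqref{eq:dysthe}, with $(a_0,a_1,a_2,a_3)=(-\frac i2,-\frac32,\frac14,-\frac i2)$, for the envelope of a train of gravity waves on deep water. It is the next approximation after the nonelliptic cubic Schr\"odinger equation. Other choices of the envelope variable change the $a_j$ but not $\Omega$. In the physical models
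\begin{equation}
a_0,a_3\in i\R,\qquad a_1,a_2\in\R,
\label{eq:conservative}
\end{equation}
and then the $L^2$ norm is conserved.

The local theory is well developed. After the analytic theory of de Bouard \cite{debouard}, Chihara \cite{chihara} solved the initial value problem in $H^s$, $s>3$. The regularity was lowered to $s>3/2$ by Koch and Saut \cite{ks}, to $s>1$ by Grande, Kurianski and Staffilani \cite{gks}, and to $s>0$ by Mosincat, Pilod and Saut \cite{mps}, who also obtained global solutions for small data in $L^2$. These results say nothing about the long time behaviour of large solutions.

A basic question about large solutions is whether the nonlinear terms can hold a wave group together. For the one-dimensional versions of the equation, solitary waves have been found by asymptotic and numerical methods \cite{akylas,fd}. In two dimensions, Ghidaglia and Saut \cite{gs} showed by Pohozaev identities that the nonelliptic Schr\"odinger equation has none. That argument depends on a variational structure and on Galilean invariance. Dysthe's equation is not Galilean invariant and has no known conserved energy. The Novikov--Veselov equation has essentially the same linear part, and sufficiently localized travelling waves were excluded for it by Novikov \cite{novikov} and Kazeykina \cite{kazeykina}, but their proofs use inverse scattering. The recent theorem of Lokharu and Nilsson \cite{ln} on solitary gravity waves concerns steady surfaces, whereas a steady envelope describes an unsteady surface. To our knowledge, the question has been open for \eqref{eq:dysthe}.

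Our purpose is to answer it, with no restriction on the size of the solution and for more general motions than travelling waves. We write $\|\cdot\|$ and $\|\cdot\|_s$ for the norms of $L^2(\R^2)$ and $H^s(\R^2)$, and $\jb x=(1+|x|^2)^{1/2}$. A \emph{solution} on an interval $J$ is a function $u\in L^\infty(J;H^3(\R^2))$ which satisfies \eqref{eq:dysthe} in the sense of distributions. It is then Lipschitz in $t$ with values in $L^2$, and continuous with values in $H^{5/2}$. The Hessian of $\Omega$ is degenerate only at $\xi=(2/3,0)$. The group velocity there is
$$
c_*=\Bigl(\frac5{12},0\Bigr).
$$

\begin{theorem}
\label{theorem:periodic}
Let $a_0,\dotsc,a_3\in\C$, $c\in\R^2$, $\mu\in\R$ and $T>0$. Suppose that $c\ne c_*$ or $(\mu+\frac1{54})T\notin2\pi\Z$. If $u$ is a solution of \eqref{eq:dysthe} on $\R$ and
\begin{equation}
u(t+T,x+cT)=e^{i\mu T}u(t,x),
\label{eq:periodic}
\end{equation}
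then $u=0$. In particular, if $(c,\mu)\ne(c_*,-\frac1{54})$, there is no solitary wave $e^{i\mu t}\phi(x-ct)$ with $0\ne\phi\in H^3(\R^2)$.
\end{theorem}

No decay rate and no symmetry are assumed in Theorem~\ref{theorem:periodic}. The next theorem drops the periodicity. It says that every localized wave group has a finite lifetime.

\begin{theorem}
\label{theorem:liouville}
Suppose \eqref{eq:conservative}, and let $K\geqslant1$, $\gamma>0$ and $c\ne c_*$. There exist finite times $T_1(K,\gamma)$ and $T_2(K,c)$ such that the following holds for every solution $u$ on $[0,T]$ with $\|u(0)\|\geqslant1/K$ and $\sup_t\|u(t)\|_3\leqslant K$.

{\rm (i)} If for each $t\in[0,T]$ there is $y(t)\in\R^2$ with $\|e^{\gamma|x-y(t)|}u(t)\|\leqslant K$, then $T\leqslant T_1$.

{\rm (ii)} If $\|\jb{x-ct}^{3/2}u(t)\|_3\leqslant K$ for all $t\in[0,T]$, then $T\leqslant T_2$.
\end{theorem}

The path $y(t)$ in (i) is arbitrary. Thus (i) is a Liouville theorem in the sense of Martel and Merle \cite{mm}, valid for data of any size. It also excludes exponentially localized waves with the exceptional parameters of Theorem~\ref{theorem:periodic}. We do not know whether more slowly decaying waves exist for those parameters. We do not prove global existence for large data, which remains open.

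The results depend on the particular symbol $\Omega$. The nontrapping condition under which the local theory of \cite{chihara} works is not enough. For example, it holds for $\p_tu+\p_1\Delta u=-3|u|^2\p_1u$, which has exponentially decaying solitary waves.

The proof treats \eqref{eq:dysthe} as a linear equation with a potential. Because of the nonlocal term $f_0$, this potential decays only like $|x|^{-3}$, however fast $u$ decays. As in the work of Froese and Herbst \cite{fh} on positive eigenvalues, we pass from algebraic to exponential decay, then to superexponential decay, and then to vanishing. The main difficulty is the second passage. Let $q$ be the symbol in the moving frame, and let $\Lambda$ be, roughly, the convex set of those $\lambda\in\R^2$ for which $e^{\lambda\cdot x}u$ is bounded. A Carleman estimate shows that the tangent $\bt$ to $\p\Lambda$ at $\lambda$ must satisfy
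\begin{equation}
\im q(\xi+i\lambda)=0,\quad \bt\cdot q'(\xi+i\lambda)=0
\quad\text{for some}\quad\xi\in\R^2.
\label{eq:tangency}
\end{equation}
Equations of this kind were found by Herbst and Skibsted \cite{hs1,hs2} for eigenfunctions of elliptic operators. In our case they do have solutions, so they do not by themselves exclude a finite decay rate. The new observation is that the integral curves of \eqref{eq:tangency} bend away from the origin where they cross the zero lines of the cubic part of $q$. Hence they cannot bound a convex neighbourhood of the origin. A second curvature argument gives exponential decay in spite of the critical points of $q$. The ergodic theorem reduces an arbitrary path to an asymptotically straight one.

Section~\ref{section:2} reduces \eqref{eq:dysthe} to a differential inequality. Section~\ref{section:3} contains the Carleman estimate and its consequences for decay rates. The linear Liouville theorem is proved in Section~\ref{section:4}, and exponential decay in Section~\ref{section:5}. Theorems~\ref{theorem:periodic} and \ref{theorem:liouville} are deduced in Section~\ref{section:6}.

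\section{A linear differential inequality}
\label{section:2}
We write $Q'$ and $Q''$ for the gradient and the Hessian of a function $Q$, and $Q^{(\alpha)}$ for its derivatives. Put $D_t=-i\p_t$. Given $c\in\R^2$ and a solution $u$, define $v$ by
\begin{equation}
u(t,x)=e^{i(\frac23x_1-\frac8{27}t)}\,
v\Bigl(\frac t{16},\,x_1-c_1t,\,\frac{x_2-c_2t}{\sqrt2}\Bigr).
\label{eq:change}
\end{equation}
Since $\Omega(\frac23+\xi_1,\xi_2)=\frac8{27}+\frac5{12}\xi_1+\frac1{16}(\xi_1^3-6\xi_1\xi_2^2)$, we obtain
\begin{equation}
|(D_t+q_b(D))v|\leqslant CV[u]\,(|v|+|\p v|),
\qquad
V[u]=|u|^2+\bigl|R_1\p_1|u|^2\bigr|.
\label{eq:inequality}
\end{equation}
Here $V[u]$ is evaluated at the corresponding point, and
$$
q_b(\xi)=\omega(\xi)-b\cdot\xi,\quad
\omega(\xi)=\xi_1^3-3\xi_1\xi_2^2,\quad
b=16\Bigl(c_1-\frac5{12},\frac{c_2}{\sqrt2}\Bigr).
$$
Thus $b=0$ if and only if $c=c_*$. We shall measure $v$ by
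$$
E(v)=\sum_{\alpha\ne0}|q_b^{(\alpha)}(D)v|^2,
\qquad
|v|^2+|\p v|^2\leqslant E(v)\leqslant C\sum_{|\alpha|\leqslant2}|\p^\alpha v|^2.
$$
For $\xi,\lambda\in\R^2$, Taylor's formula gives
\begin{equation}
\begin{gathered}
\im q_b(\xi+i\lambda)=\lambda\cdot q_b'(\xi)-\omega(\lambda),\\
q_b'(\xi+i\lambda)=q_b'(\xi)-\omega'(\lambda)+i\omega''(\xi)\lambda.
\end{gathered}
\label{eq:taylor}
\end{equation}
When real vectors are identified with complex numbers, we have
\begin{equation}
\omega(\xi)=\re\xi^3,\qquad\omega'(\xi)=3\bar\xi^2,\qquad
\eta\cdot\omega''(\xi)\lambda=6\re(\eta\xi\lambda).
\label{eq:complex}
\end{equation}
The critical points of $q_b$ are therefore $\pm\xi_b$, where $3\bar\xi_b^{\,2}=b$, and
\begin{equation}
|q_b'(\xi)|=3|\xi-\xi_b||\xi+\xi_b|.
\label{eq:gradient}
\end{equation}
If $b\ne0$, the Hessians at these points are $\pm A$, where $A$ is nonzero and has trace zero.

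\begin{lemma}
\label{theorem:potential}
{\rm (i)} If $\|\jb{x-y}^{3/2}u\|_3\leqslant K$, or if $\|u\|_3+\|\jb{x-y}^9u\|\leqslant K$, then $V[u](x)\leqslant C_K\jb{x-y}^{-3}$.

{\rm (ii)} Let $u\in L^\infty(\R;H^3)$ be periodic in $t$, with $\p_tu\in L^\infty(\R;L^2)$. Then $V=\operatorname*{ess\,sup}_tV[u(t)]$ satisfies
\begin{equation}
\sum_{k\in\Z^2}\|V\|_{L^2(k+[0,1]^2)}<\infty.
\label{eq:amalgam}
\end{equation}
\end{lemma}

\begin{proof}
Choose a real $\beta\in C_0^\infty(\R^2)$ such that $\sum_{k\in\Z^2}\beta_k^2=1$, where $\beta_k=\beta(\cdot-k)$. Then $|u|^2=\sum_k|\beta_ku|^2$. The kernel of $R_1\p_1$ is $O(|x|^{-3})$ away from the origin.

(i) Since $H^{5/2}$ is an algebra and $H^{3/2}\subset L^\infty$,
$$
V[u](x)\leqslant C\sum_k\jb{x-k}^{-3}\|\beta_ku\|_{5/2}^2.
$$
Under either hypothesis, $\|\beta_ku\|_{5/2}\leqslant\|\beta_ku\|^{1/6}\|\beta_ku\|_3^{5/6}\leqslant CK\jb{k-y}^{-3/2}$. Summing over $k$ gives (i).

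(ii) Let $\mathbb T$ be the time circle and $Y=H^{3/5}(\mathbb T;H^{6/5}(\R^2))$. This is an algebra, because $3/5>1/2$ and $6/5>1$. The inequality $\jb\tau^{3/5}\jb\xi^{6/5}\leqslant\jb\tau+\jb\xi^3$ shows that $\sum_k\|\beta_ku\|_Y^2<\infty$. Both the identity and $R_1\p_1$ map $Y$ into $L^2(\R^2;H^{3/5}(\mathbb T))\subset L^2(\R^2;L^\infty(\mathbb T))$. Together with the kernel bound, this yields
$$
\|V\|_{L^2(l+[0,1]^2)}\leqslant C\sum_k\jb{l-k}^{-3}\|\beta_ku\|_Y^2,
$$
which is summable in $l$.
\end{proof}

\section{Carleman estimates and rate functions}
\label{section:3}
The following is a form of the classical Carleman estimate for constant coefficients; compare \cite[Chapter VIII]{hormander} and \cite{treves}. We include the proof because the constants must not depend on the polynomial. For a polynomial $Q$, a real symmetric matrix $B$ and a complex vector $W$, set
$$
M_Q(\zeta)^2=\sum_{\alpha\ne0}|Q^{(\alpha)}(\zeta)|^2,\qquad B[W]=BW\cdot\overline W.
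$$

\begin{lemma}
\label{theorem:carleman}
Let $Q$ be a real polynomial of degree at most three on $\R^d$. Suppose that $\lambda\in\R^d$, $|\lambda|+|B|\leqslant K$, and
\begin{equation}
K|Q(\zeta)|^2+B[Q'(\zeta)]\geqslant K^{-1}M_Q(\zeta)^2
\quad\text{for}\quad\zeta\in\R^d+i\lambda.
\label{eq:convexity}
\end{equation}
Set $\psi(x)=\lambda\cdot x+Bx\cdot x/(2L)$. There exist $\delta,C>0$, depending only on $d$ and $K$, such that for $L\geqslant C$ and $w\in C_0^\infty(\{|x|<\delta L\})$,
$$
\sum_{\alpha\ne0}\|e^\psi Q^{(\alpha)}(D)w\|^2\leqslant CL\|e^\psi Q(D)w\|^2,
$$
where the norms are those of $L^2(\R^d)$.
\end{lemma}

\begin{proof}
Put $g=e^\psi w$ and $P_j=e^\psi D_je^{-\psi}=D_j+i\p_j\psi$. The $P_j$ commute with each other, and $[P_j^\star,P_k]=2B_{jk}/L$. In $Q(P^\star)Q(P)$ we move all the factors $P_j^\star$ to the right. With $Q_j=\p Q/\p\xi_j$, this gives
\begin{align*}
\|Q(P)g\|^2
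&\geqslant\|Q(P^\star)g\|^2+\frac2L\sum_{j,k}B_{jk}\bigl(Q_j(P^\star)g,Q_k(P^\star)g\bigr)\\
&\quad-\frac C{L^2}\sum_{|\alpha|\geqslant2}\|Q^{(\alpha)}(P^\star)g\|^2.
\end{align*}
Set $\ep=\delta+L^{-1}$ and $N^2=\sum_{\alpha\ne0}\|Q^{(\alpha)}(D-i\lambda)g\|^2$. On the support of $g$ we have $\psi'-\lambda=O(\delta)$ and $\psi''=O(L^{-1})$. The Leibniz formula therefore gives
$$
\|Q^{(\alpha)}(P^\star)g-Q^{(\alpha)}(D-i\lambda)g\|\leqslant C\ep N
$$
for every $\alpha$, including $\alpha=0$. For $L\geqslant4K$ we may replace $\|Q(P^\star)g\|^2$ by the smaller quantity $(4K/L)\|Q(P^\star)g\|^2$. Hence
\begin{align*}
\frac L2\|Q(P)g\|^2
&\geqslant K\|Q(D-i\lambda)g\|^2\\
&\quad+\sum_{j,k}B_{jk}\bigl(Q_j(D-i\lambda)g,Q_k(D-i\lambda)g\bigr)-C\ep N^2.
\end{align*}
Since $Q$ is real, $Q^{(\alpha)}(\xi-i\lambda)$ is the conjugate of $Q^{(\alpha)}(\xi+i\lambda)$. By Plancherel's theorem and \eqref{eq:convexity}, the right side is at least $(K^{-1}-C\ep)N^2$. For the same reason $N$ is unchanged when $-i\lambda$ is replaced by $i\lambda$, so the Leibniz formula also gives $\|Q^{(\alpha)}(P)g\|\leqslant CN$ for $\alpha\ne0$. The estimate follows when $\ep$ is small.
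\end{proof}

By mollification, the estimate holds for every $w\in L^2$ with compact support in the same ball such that $Q^{(\alpha)}(D)w\in L^2$ for all $\alpha$.

We apply Lemma~\ref{theorem:carleman} to sequences of rescaled functions. Let $\HH=L^2(Z)$ for a $\sigma$-finite measure space $Z$, and denote its norm by $|\cdot|$. Let $\tau$ be a real measurable function on $Z$, acting by multiplication, and let $\Theta$ be its essential range. The scalar case $\HH=\C$, $\tau=0$ is included. Let $L_n\to\infty$, let $Q_n$ be real polynomials of degree three on $\R^d$, and let $w_n$ be $\HH$-valued functions such that
$$
E_n=\sum_{\alpha\ne0}|Q_n^{(\alpha)}(D)w_n|^2
$$
is locally integrable. Let $U\subset\R^d$ be open. We assume that for every compact $S\subset U$,
\begin{equation}
|(Q_n(D)+\tau)w_n|^2\leqslant o(L_n^{-1})E_n
\quad\text{uniformly on}\quad L_nS.
\label{eq:small}
\end{equation}
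The \emph{rate function} of the sequence is
$$
I(y)=\sup_{\delta>0}\,\liminf_{n\to\infty}\,\frac{-1}{2L_n}\log\int_{|x/L_n-y|<\delta}E_n\,dx,
\qquad y\in U.
$$
It is lower semicontinuous. If $\varphi$ is continuous and $S\subset U$ is compact, then
\begin{equation}
\sup_{\operatorname{int}S}(\varphi-I)
\leqslant\limsup_{n\to\infty}\frac1{2L_n}\log\int_{L_nS}e^{2L_n\varphi(x/L_n)}E_n\,dx
\leqslant\max_S(\varphi-I).
\label{eq:laplace}
\end{equation}
The first inequality is immediate from the definition. The second follows by covering $S$ with finitely many small balls.

\begin{definition}
A pair $(\lambda,B)$ is \emph{admissible} if there is $K$ such that \eqref{eq:convexity} holds with $Q=Q_n+\tau_0$ for all large $n$ and all $\tau_0\in\Theta$.

A lower semicontinuous function $J$ \emph{avoids} a set $\mathscr A$ of pairs if $(\varphi'(y),\varphi''(y))\notin\mathscr A$ whenever $\varphi\in C^2$ and $J-\varphi$ has a finite local minimum at $y$.
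\end{definition}

The set of admissible pairs is invariant under $B\mapsto rB$, $r>0$. It is also open, since a change of size $\ep$ in $\lambda$ changes each $Q^{(\alpha)}(\zeta)$ by $O(\ep M_Q(\zeta))$. Part (ii) of the next lemma is the usual stability property of viscosity supersolutions \cite{cil}.

\begin{lemma}
\label{theorem:viscosity}
{\rm (i)} The rate function avoids the set of admissible pairs.

{\rm (ii)} If every member of a family of functions avoids an open set $\mathscr A$, so does the lower semicontinuous envelope of their infimum.
\end{lemma}

\begin{proof}
(i) Suppose that $I-\varphi$ has a finite local minimum at $y_0$ and that $(\varphi'(y_0),\varphi''(y_0))$ is admissible. Replace $\varphi$ by its Taylor polynomial of degree two minus $2\ep|y-y_0|^2$. For small $\ep$ the pair is still admissible, and
$$
(I-\varphi)(y)\geqslant(I-\varphi)(y_0)+\ep|y-y_0|^2
\quad\text{for}\quad|y-y_0|\leqslant\delta,
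$$
if $\delta$ is small. Let $S_0=\{|y-y_0|\leqslant\delta/2\}$ and $S_1=\{\delta/2\leqslant|y-y_0|\leqslant\delta\}$. Take $\chi\in C_0^\infty(\{|y-y_0|<\delta\})$ equal to one on $S_0$. After a translation, we apply Lemma~\ref{theorem:carleman} to $\chi(x/L_n)w_n$ at almost every point of $Z$, and integrate over $Z$. The commutator $[Q_n(D),\chi(x/L_n)]w_n$ is supported in $L_nS_1$ and is bounded by $CL_n^{-1}E_n^{1/2}$. By \eqref{eq:small}, we obtain for large $n$
$$
\int_{L_nS_0}e^{2L_n\varphi(x/L_n)}E_n\,dx\leqslant\int_{L_nS_1}e^{2L_n\varphi(x/L_n)}E_n\,dx.
$$
This contradicts \eqref{eq:laplace}.

(ii) Let $J$ be the envelope, and let $J-\varphi$ have a finite local minimum at $y_0$. Subtracting $|y-y_0|^4$ from $\varphi$, we make the minimum strict. Choose members $J_k$ of the family and points $y_k\to y_0$ with $J_k(y_k)\to J(y_0)$. On a small closed ball around $y_0$, the minima of $J_k-\varphi$ are finite and are attained at points which tend to $y_0$. The complement of $\mathscr A$ is closed, so $(\varphi'(y_0),\varphi''(y_0))\notin\mathscr A$.
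\end{proof}

Our test functions come from convex geometry. Let $H:\R^2\setminus\{0\}\to(0,\infty]$ be lower semicontinuous and homogeneous of degree one. Suppose that $H(x)\geqslant\gamma|x|$ with $\gamma>0$, and that $H\not\equiv\infty$. Then
$$
\Lambda=\{\lambda\in\R^2:\lambda\cdot x\leqslant H(x)\text{ for all }x\ne0\}
$$
is a closed convex neighbourhood of the origin, and $\Lambda\ne\R^2$. Starting from a point $\lambda_0\in\p\Lambda$, parametrize $\p\Lambda$ counterclockwise by arc length as $\lambda(\ell)$, $\ell\geqslant0$. In complex notation, the right tangent and the outer normal are
$$
\bt(\ell)=\bt_0e^{i\theta(\ell)},\qquad\bn(\ell)=-i\bt(\ell).
$$
The angle $\theta$ is nondecreasing and right continuous, $\theta(0)=0$, and $\lambda\cdot\bn\geqslant\gamma$.

\begin{lemma}
\label{theorem:support}
Suppose that $\theta$ is differentiable at $\ell>0$, and let $\rho>0$ satisfy $\rho\theta'(\ell)<1$. With $\lambda,\bt,\bn$ evaluated at $\ell$, set
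$$
h(x)=(\lambda-\rho\bn)\cdot x+\rho|x|.
$$
Then $h\leqslant H$ near $\bn$, and
$$
h(\bn)=H(\bn)=\lambda\cdot\bn,\qquad h'(\bn)=\lambda,\qquad h''(\bn)=\rho\,\bt\otimes\bt.
$$
\end{lemma}

\begin{proof}
The circle of radius $\rho$ centred at $\lambda-\rho\bn$ is tangent to $\p\Lambda$ at $\lambda$ and has larger curvature. So $\lambda-\rho\bn+\rho x/|x|\in\Lambda$ for $x$ near $\bn$, which gives $h(x)\leqslant H(x)$. The function $H(x)-\lambda\cdot x$ attains its minimum on the unit circle. The minimum is zero, since otherwise $\lambda$ would be an interior point of $\Lambda$. A minimum point is an outer normal to $\Lambda$ at $\lambda$, and hence equals $\bn$. The remaining formulas follow by differentiation.
\end{proof}

\section{A linear Liouville theorem}
\label{section:4}
In this section $d=3$, the variables are $(t,x)$, and the dual variables are $(\xi_0,\xi)$. We take $\HH=\C$, $\tau=0$ and $U=\{x\ne0\}$. The next lemma is the main step of the paper.

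\begin{lemma}
\label{theorem:curvature}
Let $Q_n=\xi_0+q_{b_n}(\xi)$ with $b_n\to b$, and assume \eqref{eq:small}. If $I(t,x)\geqslant\gamma|x|$ for some $\gamma>0$, then $I\equiv\infty$.
\end{lemma}

\begin{proof}
Suppose that $I\not\equiv\infty$. For $t_0\in\R$ and $R>0$, the function $R^{-1}I(t_0+Rt,Rx)$ avoids the admissible pairs, because this scaling preserves gradients and multiplies Hessians by a positive number. The lower semicontinuous envelope of the infimum of these functions does not depend on $t$. It is a function $H(x)$ of the kind considered before Lemma~\ref{theorem:support}. By Lemmas~\ref{theorem:viscosity} and \ref{theorem:support}, at almost every point $\lambda$ of $\p\Lambda$ the pair $\bigl((0,\lambda),\,\rho\,(0,\bt)\otimes(0,\bt)\bigr)$ is not admissible for small $\rho>0$.

It follows that \eqref{eq:tangency} holds at these points, with $q=q_b$. Indeed, otherwise the polynomial
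$$
|\im q_b(\xi+i\lambda)|^2+\rho|\bt\cdot q_b'(\xi+i\lambda)|^2
$$
is positive on $\R^2$. Its quartic part $(\lambda\cdot\omega'(\xi))^2+\rho(\bt\cdot\omega'(\xi))^2$ is positive for $\xi\ne0$, since $\lambda$ and $\bt$ are independent and $\omega'(\xi)\ne0$. So the polynomial is bounded below by a positive multiple of $\jb\xi^4$, and this remains true with $b_n$ in place of $b$ for large $n$. On $\R^3+i(0,\lambda)$ we have $|Q_n|\geqslant|\im q_{b_n}|$ and $M_{Q_n}\leqslant C\jb\xi^2$. Thus the pair would be admissible.

We now eliminate $\xi$ from \eqref{eq:tangency}, using \eqref{eq:taylor} and the complex notation \eqref{eq:complex}. The imaginary part of the second equation says that $\re(\bt\lambda\xi)=0$. Hence $\xi=is\bar\bt\bar\lambda$ with $s\in\R$, and
$$
q_b'(\xi)-\omega'(\lambda)=-3s^2\bt^2\lambda^2-3\bar\lambda^2-b.
$$
By the real part of the second equation, this vector is parallel to $\bn$. By the first equation and Euler's identity, its scalar product with $\lambda$ is $-2\omega(\lambda)$. Consequently, for almost every $\ell$,
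\begin{equation}
f(\ell):=\frac1{\bt_0^2\lambda^2}
\Bigl(\frac{2\omega(\lambda)}{\lambda\cdot\bn}\,\bn-3\bar\lambda^2-b\Bigr)
=3s^2e^{2i\theta(\ell)}.
\label{eq:ode}
\end{equation}

Next we choose the starting point $\lambda_0$. The set $\{\omega=0\}$ consists of three lines through the origin. At most one of them contains a nonzero root of $3\bar\lambda^2+b$. The other two cannot both lie in $\Lambda$, since $\Lambda$ is convex and $\Lambda\ne\R^2$. So we can take $\lambda_0\in\p\Lambda$ with
$$
\omega(\lambda_0)=0,\qquad3\bar\lambda_0^2+b\ne0.
$$
Then $f(0)\ne0$. Since $\theta(\ell)\downarrow0$ as $\ell\downarrow0$, \eqref{eq:ode} shows that $f(0)$ is real and positive, and that
\begin{equation}
\im f(\ell)\geqslant0\quad\text{for almost all small }\ell>0.
\label{eq:sign}
\end{equation}
Because $\omega(\lambda_0)=0$ and $\bn$ is right continuous, $f$ has the right derivative
$$
f'(0)=\frac6{\bt_0^2\lambda_0^2}
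\Bigl(\frac{\re(\lambda_0^2\bt_0)}{\lambda_0\cdot\bn_0}\,\bn_0-\bar\lambda_0\bar\bt_0\Bigr)
-2f(0)\frac{\bt_0}{\lambda_0},
\qquad\bn_0=-i\bt_0.
$$
Put $r=|\lambda_0|$ and $\bt_0=e^{i\phi}\lambda_0/r$. Then $\lambda_0\cdot\bn_0=r\sin\phi>0$ and $\lambda_0^3=\pm ir^3$. With either sign, substitution gives
$$
rf'(0)=6e^{-i\phi}+6e^{-3i\phi}-2f(0)e^{i\phi}.
$$
Therefore
$$
r\im f'(0)=-2\sin\phi\,\bigl(12\cos^2\phi+f(0)\bigr)<0.
$$
This contradicts \eqref{eq:sign}.
\end{proof}

\begin{lemma}
\label{theorem:linear}
Let $b\in\R^2$, and let $X:\R\to\R^2$ be Lipschitz with $X(t)=o(|t|)$ as $|t|\to\infty$. Suppose that $v\in L^\infty(\R;H^3)\cap C(\R;H^2)$ satisfies
$$
|(D_t+q_b(D))v|\leqslant C\jb{x-X(t)}^{-3}(|v|+|\p v|),
$$
and that for some $\gamma>0$,
\begin{equation}
\iint\jb t^{-2}e^{2\gamma|x-X(t)|}E(v)\,dx\,dt<\infty.
\label{eq:tempered}
\end{equation}
Then $v=0$.
\end{lemma}

\begin{proof}
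Suppose that $v\ne0$. After a translation in time, $v(0,x_*)\ne0$ for some $x_*\ne0$. We use Lemma~\ref{theorem:curvature} twice.

First take $w_n=v$, $b_n=b$ and $L_n=n$. On $nS$, where $S\subset U$ is compact, we have $X(t)=o(n)$ and $\jb{x-X(t)}^{-3}=O(n^{-3})$. So \eqref{eq:small} holds, and \eqref{eq:tempered} gives $I\geqslant\gamma|x|$. Hence $I\equiv\infty$. By \eqref{eq:laplace}, for every $N$,
\begin{equation}
\iint_{|t|\leqslant3n,\ n/2\leqslant|x|\leqslant3n}E(v)\,dx\,dt\leqslant C_Ne^{-Nn}.
\label{eq:super}
\end{equation}

Next set $v_n(t,x)=v(t/n^3,x/n)$, $b_n=b/n^2$ and $Q_n=\xi_0+q_{b_n}(\xi)$. Let $m_n(t,x)$ be the integral of $\sum_{\alpha\ne0}|Q_n^{(\alpha)}(D_t,D)v_n|^2$ over the unit ball centred at $(t,x)$. Then $m_n\leqslant Cn^5$. Define
$$
N_n=\sup_{(t,x)}e^{2|x|-2|t|/n}m_n(t,x).
$$
This is finite: in the region $|x|\leqslant|t|/n$ the weight is at most one, and in the complementary region \eqref{eq:super} applies for large $|x|$. By continuity of $v$, the numbers $m_n(0,nx_*)$ are bounded away from zero. So $N_n\geqslant C^{-1}e^{2n|x_*|}$.

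Choose $(t_n,x_n)$ at which the supremum is attained up to a factor of two, and set $L_n=|x_n|$. The bounds on $m_n$ and $N_n$ imply that for large $n$,
\begin{equation}
L_n\geqslant\frac{|t_n|}n+\frac{n|x_*|}2.
\label{eq:far}
\end{equation}
Define
$$
w_n(t,x)=N_n^{-1/2}e^{-|t_n|/n}v_n(t+t_n,x).
$$
The integral of $E_n$ over the unit ball centred at $(t,x)$ is at most $e^{-2|x|+2|t|/n}$. For the ball centred at $(0,x_n)$ it is at least $\frac12e^{-2L_n}$. Hence the rate function of this sequence satisfies $I\geqslant|x|$, and $I\not\equiv\infty$ by \eqref{eq:laplace}.

It remains to verify \eqref{eq:small}. A point $(t,x)\in L_nS$ corresponds to the point $(t',x')=((t+t_n)/n^3,x/n)$ in the original variables. Here $|x'|$ is comparable to $L_n/n$, and $|t'|\leqslant CL_n/n^2$ by \eqref{eq:far}. Thus $|X(t')-X(0)|\leqslant C|x'|/n$, and for large $n$
$$
L_n|Q_n(D_t,D)w_n|^2\leqslant CL_nn^{-4}\jb{L_n/n}^{-6}E_n\leqslant Cn^{-3}E_n.
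$$
We have reached a contradiction with Lemma~\ref{theorem:curvature}.
\end{proof}

\section{Decay of stationary solutions}
\label{section:5}
Now let $d=2$ and $q=q_b$, and let $\HH$, $\tau$ and $\Theta$ be as in Section~\ref{section:3}. In the applications $\tau$ is the time frequency. Throughout this section $v\in H^3(\R^2;\HH)$ satisfies
\begin{equation}
(q(D)+\tau)v=F,\qquad|F(x)|\leqslant V(x)\bigl(|v(x)|+|\p v(x)|\bigr),
\label{eq:stationary}
\end{equation}
and we assume that
\begin{equation}
b\ne0\quad\text{or}\quad0\notin\Theta.
\label{eq:nondegenerate}
\end{equation}
The first step uses a factorization of the symbol, in the spirit of Agmon \cite{agmon}.

\begin{lemma}
\label{theorem:rapid}
Suppose that one of the following holds.

{\rm (a)} $V(x)\leqslant C\jb x^{-3}$.

{\rm (b)} $V$ satisfies \eqref{eq:amalgam}, and $\Theta$ has no finite accumulation point.

\noindent
Then $|v(x)|+|\p v(x)|\leqslant C_N\jb x^{-N}$ for every $N$.
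\end{lemma}

\begin{proof}
The function $\Phi(R)=\sup_{|x|\geqslant R}(|v|+|\p v|)$ is bounded. We shall prove that for $R\geqslant1$ and all $N$,
\begin{equation}
\Phi(R)\leqslant\ep(R)\Phi(R/4)+C_NR^{-N},
\qquad\lim_{R\to\infty}\ep(R)=0.
\label{eq:recursion}
\end{equation}
Since $4^N\ep(R)\leqslant1/2$ for large $R$, iteration then shows that $R^N\Phi(R)$ is bounded.

Cover the frequency plane by discs $B_j$ with centres $\eta_j$ and radii $r_j$, chosen as follows. Each critical point of $q$ is the centre of a disc, whose radius will be taken small. On the double of every other disc, $|q'-q'(\eta_j)|\leqslant\delta_0|q'(\eta_j)|$, with $\delta_0$ small and fixed. Apart from finitely many discs, $r_j$ is comparable to $|\eta_j|\geqslant1$, and each dyadic annulus meets a bounded number of discs. Thus $\sum_jr_j^{-1/2}<\infty$. Let $\chi_j\in C_0^\infty(B_j)$ be a partition of unity with $|\chi_j^{(\alpha)}|\leqslant C_\alpha r_j^{-|\alpha|}$.

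Let $\chi$ be one of $\chi_j$, $r_j^{-1}\xi_1\chi_j$, $r_j^{-1}\xi_2\chi_j$, and put $w=\chi(D)v$. For \eqref{eq:recursion} it suffices to show that, uniformly in $j$,
\begin{equation}
|w(x)|\leqslant r_j^{-3/2}\bigl(\ep(R)\Phi(R/4)+C_NR^{-N}\bigr)
\quad\text{for}\quad|x|\geqslant R.
\label{eq:piece}
\end{equation}
Fix such an $x$.

\emph{Noncritical discs.} Rotate the coordinates so that $x_1\geqslant R/2$ and the first axis makes an angle $\pi/4$ or $3\pi/4$ with $q'(\eta_j)$. Cutting off the difference between $q$ and its affine approximation at $\eta_j$, we obtain a real function $\tilde q$ on $\R^2$ which equals $q$ on $B_j$ and satisfies
$$
|\p_1\tilde q|\geqslant C^{-1}r_j^2,\qquad|\tilde q^{(\alpha)}|\leqslant C_\alpha r_j^{3-|\alpha|}\quad(\alpha\ne0).
$$
Let $\xi_1=g(\xi_2,\tau)$ be the unique real root of $\tilde q+\tau$. Then
$$
\tilde q+\tau=(\xi_1-g)k,\qquad k=\int_0^1(\p_1\tilde q)\bigl(g+s(\xi_1-g),\xi_2\bigr)\,ds.
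$$
Uniformly in $\tau$, we have $|k|\geqslant C^{-1}r_j^2$ and $|\p_\xi^\alpha k|\leqslant C_\alpha r_j^{2-|\alpha|}$. Hence $G=(\chi/k)(D)F$ satisfies
\begin{equation}
|G|\leqslant C_N\jb{r_j\,\cdot\,}^{-N}*|F|,
\label{eq:kernel}
\end{equation}
and $(D_1-g(D_2,\tau))w=G$. This is a unitary evolution in $x_1$, and $w\in L^2(\R^2;\HH)$. Integrating from $+\infty$ and using Bernstein's inequality in $x_2$, we get
$$
|w(x)|\leqslant Cr_j^{1/2}\int_{R/2}^\infty\|G(y_1,\cdot)\|_{L^2(\R;\HH)}\,dy_1.
$$
The sum in \eqref{eq:amalgam} is finite in both cases (a) and (b), and it dominates the $L^1_{y_1}L^2_{y_2}$ norm in any orthonormal coordinates. So the part of $F$ in $|y|\geqslant R/4$ has $L^1_{y_1}L^2_{y_2}$ norm at most $\ep(R)\Phi(R/4)$. The remaining part has bounded norm and lies at distance at least $R/4$ from $\{y_1\geqslant R/2\}$. The kernel in \eqref{eq:kernel} has integral $O(r_j^{-2})$ and decays rapidly. This proves \eqref{eq:piece}.

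\emph{Critical discs.} Put $\kappa=\tau+q(\eta_j)$. For a small $\delta>0$, split $Z$ into the three sets where $|\kappa|\geqslant\delta$, where $-\delta<\kappa\leqslant0$, and where $0<\kappa<\delta$. We estimate $w$ on each set separately. Take $B_j$ so small that $|q-q(\eta_j)|\leqslant\delta/2$ on it. On the first set we can divide by $q+\tau$. Then $|w|\leqslant C_N\jb\cdot^{-N}*|F|$, and \eqref{eq:piece} follows. If $b=0$, only the first set occurs, by \eqref{eq:nondegenerate}. So let $b\ne0$. The third set is treated like the second after changing the sign of $q+\tau$, and we consider only $-\delta<\kappa\leqslant0$.

Take the four unit vectors which make an angle $\pi/6$ with the eigenline of the positive eigenvalue of $q''(\eta_j)$. Choosing one of them as the first axis, we have $x_1\geqslant R/2$. Since the Hessian has trace zero, $\p_1^2q(\eta_j)>0$. By the Weierstrass preparation theorem, near $(\xi,\kappa)=(\eta_j,0)$,
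$$
q(\xi)+\tau=k(\xi,\kappa)\bigl((\xi_1-g(\xi_2,\kappa))^2-p(\xi_2,\kappa)\bigr),
$$
where $k>0$, $g$ and $p$ are real analytic. Write $\eta$ for the second component of $\xi-\eta_j$. Along the other eigenline, $q(\xi)-q(\eta_j)\leqslant-C^{-1}\eta^2$. Since $\kappa\leqslant0$, it follows that $p\geqslant C^{-1}\eta^2$.

Set $G=(\chi/k)(D)F$, which again satisfies \eqref{eq:kernel} and belongs to $L^1(\R^2;\HH)$. Denote the Fourier transform in $x_2$ by a hat. Then
\begin{equation}
\hat w(x_1,\xi_2)=\int_{x_1}^\infty e^{i(x_1-y_1)g}\,
\frac{\sin((x_1-y_1)\sqrt p)}{\sqrt p}\,\hat G(y_1,\xi_2)\,dy_1.
\label{eq:volterra}
\end{equation}
Indeed, for almost every $\xi_2$ and almost every point of $Z$, both sides solve the same ordinary differential equation in $x_1$, whose characteristic roots are real and distinct. The left side is square integrable and the right side tends to zero at $+\infty$, so they coincide.

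In case (a) we bound the kernel in \eqref{eq:volterra} by $C\min\{y_1-x_1,|\eta|^{-1}\}$ and integrate in $\xi_2$. This gives
$$
|w(x)|\leqslant C\int_{y_1\geqslant R/2}\log(2+|y|)\,|G(y)|\,dy.
$$
Since $V\log(2+|y|)$ is integrable, \eqref{eq:piece} follows as before.

In case (b) we must remove the logarithm. For small $\delta$ only $\kappa=0$ occurs. Then $p$ is $\eta^2$ times a positive analytic function. The roots $g\pm\sqrt p$ can be relabelled as two analytic functions of $\eta$ whose difference has a simple zero at $\eta=0$. Restrict \eqref{eq:volterra} to $|\eta|>\ep$ and invert the Fourier transform. Up to factors of modulus one, the resulting kernel is a sum of two integrals
\begin{equation}
\int_{|\eta|>\ep}e^{i(s\phi(\eta)+z\eta)}\beta(\eta)\frac{d\eta}\eta,
\qquad s,z\in\R.
\label{eq:hilbert}
\end{equation}
Here $\beta$ is smooth with small support, and $\phi$ is real analytic. We may assume that $\phi(0)=\phi'(0)=0$.

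These integrals are bounded uniformly in $s$, $z$ and $\ep$. If $s\phi\equiv0$, this is the boundedness of the Dirichlet integral. Otherwise, let $m\geqslant2$ be the order of the zero of $\phi$. On $|\eta|\leqslant|s|^{-1/m}$, replacing $e^{is\phi}$ by $1$ costs $O(1)$ and leaves a Dirichlet integral. On $|\eta|\geqslant|s|^{-1/m}$, the function $\beta(\eta)/\eta$ has size and variation $O(|s|^{1/m})$, and van der Corput's lemma \cite[Chapter VIII]{stein} supplies a factor $O(|s|^{-1/m})$. This proves the bound for \eqref{eq:hilbert}. Letting $\ep\to0$, we obtain $|w(x)|\leqslant C\int_{y_1\geqslant R/2}|G|\,dy$. As $V$ is integrable, \eqref{eq:piece} follows.
\end{proof}

\begin{lemma}
\label{theorem:exponential}
If $V(x)\leqslant C\jb x^{-3}$, then $\int e^{2\gamma|x|}E(v)\,dx<\infty$ for some $\gamma>0$.
\end{lemma}

\begin{proof}
For $|x|\geqslant1$ and $r\geqslant1$, set
$$
e(x)=\sum_{\alpha\ne0}|x|^{-2|\alpha|}|q^{(\alpha)}(D)v(x)|^2,
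\qquad m(r)=\int_{|x|\geqslant r}e(x)\,dx.
$$
Then $|F|^2\leqslant Ce$. By Lemma~\ref{theorem:rapid} and interpolation with $H^3$, $m(r)$ decays faster than any power of $r$. We have to show that it decays exponentially, and may assume that $m(1)>0$. For each positive integer $L$ choose $r_L\geqslant1$ such that
\begin{equation}
r^{2L}m(r)\leqslant2r_L^{2L}m(r_L)\quad\text{for all}\quad r\geqslant1.
\label{eq:peak}
\end{equation}
If $r_L\leqslant C_0L$ for all $L$, then $m(r)\leqslant2m(1)(C_0L/r)^{2L}$. Taking for $L$ the integer part of $r/(2C_0)$, we get exponential decay. So suppose that there is a sequence $L_n\to\infty$ such that
$$
\sigma_n=L_n/R_n\to0,\qquad R_n=r_{L_n}.
$$
We shall derive a contradiction.

Set $U=\R^2\setminus\{0\}$ and
$$
Q_n(\xi)=q(\sigma_n\xi),\qquad w_n(x)=\sigma_n^{-1}m(R_n)^{-1/2}v(x/\sigma_n).
$$
If $S\subset U$ is compact, then on $R_nS$
$$
C^{-1}L_n^2\,e\leqslant\sum_{\alpha\ne0}\sigma_n^{2|\alpha|}|q^{(\alpha)}(D)v|^2\leqslant CL_n^6\,e.
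$$
Hence \eqref{eq:small} holds, and \eqref{eq:peak} gives $I(y)\geqslant\log|y|$. It also gives $m(2R_n)\leqslant m(R_n)/2$. By \eqref{eq:laplace}, $I$ is therefore finite somewhere in $1\leqslant|y|\leqslant2$.

Let $A=q''(\xi_b)$ if $b\ne0$, and $A=\operatorname{diag}(1,-1)$ if $b=0$. Write $\lambda^\perp=(-\lambda_2,\lambda_1)$. We claim that every pair in the open set
$$
\mathscr A=\{(\lambda,B):B[\lambda^\perp]>0,\ B[A\lambda]>0\}
$$
is admissible. If $(\lambda,B)\in\mathscr A$ is not, then along a subsequence there are $\zeta_n=\xi_n+i\lambda$ and $\tau_n\in\Theta$ such that, with $M_n=M_{Q_n}(\zeta_n)$,
\begin{equation}
Q_n(\zeta_n)+\tau_n=o(M_n),\qquad\frac{Q_n'(\zeta_n)}{M_n}\to W,\qquad B[W]\leqslant0.
\label{eq:failure}
\end{equation}
Put $\eta_n=\sigma_n\xi_n$. Passing to a further subsequence, we have two cases.

Suppose first that $\operatorname{dist}(\eta_n,\{\pm\xi_b\})/\sigma_n\to\infty$. By \eqref{eq:gradient}, $\sigma_n|\eta_n|+\sigma_n^2=o(|q'(\eta_n)|)$. Then \eqref{eq:taylor} gives $M_n=(1+o(1))\sigma_n|q'(\eta_n)|$ and
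$$
Q_n'(\zeta_n)=\sigma_nq'(\eta_n)+o(M_n),\qquad
\im Q_n(\zeta_n)=\sigma_n\lambda\cdot q'(\eta_n)+o(M_n).
$$
So $W$ is a real unit vector orthogonal to $\lambda$, and $B[W]>0$. This contradicts \eqref{eq:failure}.

Suppose next that $\eta_n=\pm\xi_b+\sigma_n\xi_n'$ with $\xi_n'\to\xi'$. If $b=0$, then $Q_n(\zeta_n)$ and $M_n$ tend to zero. So $\tau_n\to0$, contrary to \eqref{eq:nondegenerate}, since $\Theta$ is closed. If $b\ne0$, then $M_n$ is comparable to $\sigma_n^2$, and
$$
\sigma_n^{-2}Q_n'(\zeta_n)\to\pm A(\xi'+i\lambda),\qquad
\sigma_n^{-2}\im Q_n(\zeta_n)\to\pm\lambda\cdot A\xi'.
$$
Thus $A\xi'$ is orthogonal to $\lambda$, and $B[W]$ is a positive multiple of $B[A\xi']+B[A\lambda]>0$. This again contradicts \eqref{eq:failure}, and the claim is proved.

The set $\mathscr A$ is invariant under $(\lambda,B)\mapsto(R\lambda,R^2B)$ for $R>0$. So every function $I(Ry)-\log R$ avoids $\mathscr A$. By Lemma~\ref{theorem:viscosity}, the envelope of their infimum avoids $\mathscr A$ too. This envelope has the form $\log H$, where $H$ is homogeneous of degree one, $H(y)\geqslant|y|$ and $H\not\equiv\infty$.

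Let $\Lambda$ be the convex set associated with $H$. The two lines on which $\lambda\cdot A\lambda=0$ cannot both lie in $\Lambda$. So we may start the parametrization of $\p\Lambda$ at a point $\lambda_0$ with $\lambda_0\cdot A\lambda_0=0$. Since $A\lambda_0\ne0$ and $\bt_0$ is not parallel to $\lambda_0$, we have $\bt_0\cdot A\lambda_0\ne0$.

We use the test function $\log h$, with $h$ as in Lemma~\ref{theorem:support}. At $\bn$ its gradient is $\lambda/(\lambda\cdot\bn)$, and its Hessian is
$$
B=\frac{\rho\,\bt\otimes\bt}{\lambda\cdot\bn}-\frac{\lambda\otimes\lambda}{(\lambda\cdot\bn)^2}.
$$
Here $B[\lambda^\perp]=\rho\,\lambda\cdot\bn>0$. Since $\log H$ avoids $\mathscr A$, we must have $B[A\lambda]\leqslant0$, that is,
$$
\rho\,(\lambda\cdot\bn)(\bt\cdot A\lambda)^2\leqslant(\lambda\cdot A\lambda)^2\leqslant C\ell^2.
$$
This holds for almost every $\ell$ and every $\rho>0$ with $\rho\theta'(\ell)<1$. Hence $\theta'(\ell)\geqslant C^{-1}\ell^{-2}$ for almost all small $\ell$. But the derivative of a monotone function is locally integrable. This contradiction proves the lemma.
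\end{proof}

\section{Proofs of the theorems}
\label{section:6}
\begin{proof}[Proof of Theorem~\ref{theorem:periodic}]
Define $v$ by \eqref{eq:change}. By \eqref{eq:periodic},
$$
v(t+T/16,x)=e^{i(\mu-\frac23c_1+\frac8{27})T}v(t,x).
$$
Hence $v=\sum_{\tau\in\Theta}e^{i\tau t}v_\tau(x)$, where
$$
\Theta=16\Bigl(\mu-\frac23c_1+\frac8{27}+\frac{2\pi}T\Z\Bigr).
$$
For $c=c_*$ we have $-\frac23c_1+\frac8{27}=\frac1{54}$. So the hypothesis of the theorem is exactly \eqref{eq:nondegenerate}.

Regard $(v_\tau)$ as a function of $x$ with values in $\HH=\ell^2(\Theta)$. By \eqref{eq:inequality} and Parseval's identity, it satisfies \eqref{eq:stationary}. Lemma~\ref{theorem:potential}~(ii), applied to $e^{-i\mu t}u(t,x+ct)$, shows that $V$ can be taken to satisfy \eqref{eq:amalgam}. By Lemma~\ref{theorem:rapid}~(b), $\|\jb x^Nv(t)\|$ is square integrable over a period for every $N$. Since
$$
\Bigl|\frac d{dt}\|\jb x^9v\|^2\Bigr|\leqslant2\|\jb x^{18}v\|\,\|\p_tv\|,
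$$
the norm $\|\jb x^9v(t)\|$ is bounded in $t$. By Lemma~\ref{theorem:potential}~(i), the potential in \eqref{eq:inequality} is $O(\jb x^{-3})$ uniformly in $t$. Lemma~\ref{theorem:exponential} and periodicity now give \eqref{eq:tempered} with $X=0$. Lemma~\ref{theorem:linear} shows that $v=0$.
\end{proof}

For Theorem~\ref{theorem:liouville} we use two standard facts from ergodic theory; see \cite{walters}. A homeomorphism, or a continuous flow, on a nonempty compact metric space has an ergodic invariant probability measure. For such a measure, the forward and backward time averages of a continuous function converge almost everywhere to its mean.

We give $C(\R;H^{5/2})$ the topology of locally uniform convergence. Consider a family of solutions which is bounded in $H^3$ and whose $L^2$ tails are uniformly small on each bounded time interval. By the Arzel\`a--Ascoli theorem it is precompact in this topology. The limits are solutions, because each $f_j$ is continuous from $H^{5/2}$ to $H^{3/2}$.

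\begin{proof}[Proof of Theorem~\ref{theorem:liouville}]
(i) Let $u$ satisfy the hypotheses. By \eqref{eq:conservative}, $\|u(t)\|$ is constant. The centre of mass
$$
Y_u(t)=\|u(t)\|^{-2}\int x|u(t,x)|^2\,dx
$$
lies within a bounded distance of $y(t)$. Thus
\begin{equation}
\|u(t)\|\geqslant1/K,\qquad\|u(t)\|_3\leqslant K,\qquad\|e^{\gamma|x-Y_u(t)|}u(t)\|\leqslant K',
\label{eq:class}
\end{equation}
where $K'$ depends only on $K$ and $\gamma$. These bounds make $Y_u$ uniformly Lipschitz. Indeed,
\begin{align*}
|Y_u(t')-Y_u(t)|
&\leqslant K^2\Bigl|\int(x-Y_u(t))\bigl(|u(t')|^2-|u(t)|^2\bigr)\,dx\Bigr|\\
&\leqslant C|t'-t|\bigl(1+|Y_u(t')-Y_u(t)|\bigr),
\end{align*}
and the last term is absorbed when $|t'-t|$ is small.

Let $\KK$ be the set of solutions on $\R$ which satisfy \eqref{eq:class} for all $t$ and have $Y_u(0)=0$. It is compact, and $Y_u(t)$ depends continuously on $u\in\KK$. Suppose that $T$ can be arbitrarily large. Translating the midpoints of the intervals to $t=0$ and the centres of mass at those times to $x=0$, and passing to a limit, we see that $\KK$ is nonempty.

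The map $u\mapsto u(t+1,x+Y_u(1))$ is a homeomorphism of $\KK$. The time averages of the function $u\mapsto Y_u(1)$ are $Y_u(n)/n$. So there exist $u\in\KK$ and $c\in\R^2$ such that $Y_u(t)=ct+o(|t|)$ as $t\to\pm\infty$. Define $v$ by \eqref{eq:change} with this $c$, and let $X$ be the path $Y_u$ in the new variables. Then $X$ is Lipschitz and $X(t)=o(|t|)$. The differential inequality of Lemma~\ref{theorem:linear} holds by \eqref{eq:inequality} and Lemma~\ref{theorem:potential}~(i). Interpolation on unit squares between the last two bounds in \eqref{eq:class} gives \eqref{eq:tempered}, with a smaller $\gamma$. Lemma~\ref{theorem:linear} yields $u=0$, which contradicts \eqref{eq:class}.

(ii) Now let $\KK$ be the set of functions $v$ obtained by \eqref{eq:change} from the solutions $u$ on $\R$ which satisfy
$$
\|u(t)\|\geqslant1/K,\qquad\|u(t)\|_3\leqslant K,\qquad\|\jb{x-ct}^{3/2}u(t)\|_3\leqslant K
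$$
for all $t$. As before, $\KK$ is compact, and it is nonempty if $T$ can be arbitrarily large. By Lemma~\ref{theorem:potential}~(i), the potential in \eqref{eq:inequality} is $O(\jb x^{-3})$, uniformly in $t$ and in $v\in\KK$.

Equation \eqref{eq:dysthe} is invariant under translations and constant changes of phase. Hence the time translations act on $\KK$ as a continuous flow. Let $\nu$ be an invariant probability measure. The flow induces a strongly continuous unitary group on $\HH=L^2(\KK,\nu)$. By the spectral theorem we may identify $\HH$ with a space $L^2(Z)$ on which this group is multiplication by $e^{it\tau}$.

Let $\mathbf v(x)\in\HH$ be the function $v\mapsto v(0,x)$. Then $\mathbf v\in H^3(\R^2;\HH)$, and $e^{it\tau}\mathbf v(x)$ is the function $v\mapsto v(t,x)$. Its difference quotients at $t=0$ are bounded in $L^2(\R^2;\HH)$. They converge in $H^{-1/2}(\R^2;\HH)$ to $v\mapsto\p_tv(0,x)$. So $\tau\mathbf v(x)$ is the function $v\mapsto D_tv(0,x)$, and $\mathbf v$ satisfies \eqref{eq:stationary} with $V=C\jb x^{-3}$.

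Since $c\ne c_*$, we have $b\ne0$, and Lemma~\ref{theorem:exponential} applies to $\mathbf v$. By the invariance of $\nu$, for some $\gamma'>0$,
$$
\int_\KK\iint\jb t^{-2}e^{2\gamma'|x|}E(v)\,dx\,dt\,d\nu(v)
=\pi\int e^{2\gamma'|x|}E(\mathbf v)\,dx<\infty.
$$
Thus some $v\in\KK$ satisfies \eqref{eq:tempered} with $X=0$. It vanishes by Lemma~\ref{theorem:linear}, which contradicts the definition of $\KK$.
\end{proof}

\end{document}
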